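\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{mathpazo}
\usepackage[margin=1.1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\emph{#1.} }{\hfill$\square$\par\medskip}

\newcommand{\St}{\mathcal{S}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Fix}{\mathcal{F}}

\title{Join and meet of stable many-to-many matchings\\ via cumulative applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bonifacio, Juarez, and Manasero that re-equilibration computes the join and the meet of two stable many-to-many matchings under path-independent choice. We first rewrite the process as the firms' choice from a growing pool of applications. We then prove one inclusion about this pool and use it twice: it shows that the final matching is stable, and that it lies below every stable upper bound. The proof needs neither a lattice of quasi-stable matchings nor the isotonicity of the re-equilibration operator.
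\end{abstract}

\section{Introduction}

In a many-to-many matching market, a worker may hold several jobs and a firm may hire several workers. A matching is (pairwise) stable when nobody wishes to drop a partner and no firm and worker both wish to start a new relationship. \citet{blair} showed that stable matchings form a lattice when choices are path-independent, and \citet{bjm} showed that its two operations are reached by a natural process of re-equilibration. This paper gives a short proof of their theorem.

Path-independence \citep{plott} says that screening part of a menu in advance does not change what is finally chosen. It amounts to substitutability together with consistency \citep{aizerman}, and it is our only assumption on choices.

When each agent has at most one partner, the join of two stable matchings is found by letting each firm keep the better of its two partners, an observation that \citet{knuth} attributes to Conway. With several partners, the matching in which each firm chooses from the union of its two workforces can be unstable \citep{blair,li}. For many-to-one markets, \citet{eo} repair this candidate by iterating an isotone operator on pre-matchings, in the fixed-point tradition of \citet{adachi} and \citet{fleiner}. Another line of work restores stability through quasi-stable or envy-free matchings \citep{sotomayor,blum,wuroth,bgjno}.

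\citet{bjm} bring these two lines together for many-to-many markets. Starting from the candidate, workers apply to the firms they choose among those willing to hire them, firms choose among incumbents and applicants, and the round is repeated. The theorem says that this process ends at the join. Their proof establishes that the candidate is quasi-stable, that it is the join within the quasi-stable set, and that the operator describing one round preserves quasi-stability, benefits the firms, is isotone, and has the stable matchings as its fixed points. A least-fixed-point argument then gives the join, and Blair's duality theorem gives the meet. \citet[Section 3]{yang} follows the same plan in markets with contracts.

The shortest construction of the join that we know is that of \citet[Section 6]{ds}.\footnote{\citet[Section 8.5]{lehmann} obtains the lattice structure in another way, by running an iterative process on a restricted set of contracts.} They put stable matchings in bijection with the fixed points of an auxiliary isotone map on sets of contracts, show that the bijection respects the orders, iterate the map from the union of the two matchings, and translate the limit back. To deduce the theorem of \citet{bjm} from this, one must still relate the auxiliary iteration to the re-equilibration process.

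Here, we follow the process itself and keep a record of it. The record is a pool that contains the two initial matchings and all the applications made so far. By path-independence, the current matching is the firms' choice from the pool. Since the pool only grows, the process stops, and it stops above both initial matchings. What remains follows from one observation: \emph{as the firms' options expand, a worker stands by each past application for as long as the firm would still accept it}. Applied to the current matching, this gives quasi-stability along the way and stability at the end. Applied to a stable upper bound, it shows that the process never passes that bound. So we need no auxiliary lattice, no comparison between two runs of the operator, and no correspondence with the fixed points of another map. No outside result is invoked, and the duality of the two orders takes three lines.

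The contribution is this proof; the results are known, and so are the tools. The pool is the cumulative offer device of \citet{hm}. The observation is a form of the principle that offers remain open \citep{roth}, and one-round versions of it appear in \citet{bjm} and \citet[Lemma 6]{danilov}. The final induction is modeled on the optimality argument of \citet{gs}. We treat each side as a single agent, as in \citet{fleiner}, and use the desirability operators of \citet{danilov} and \citet{ds}.

Section \ref{sec:prelim} sets up the model, and Section \ref{sec:quasi} describes re-equilibration and its outcome. Section \ref{sec:lattice} states the formulas for the lattice operations, and Section \ref{sec:concl} closes with some remarks. The Appendix contains the whole proof.

\section{Preliminaries}\label{sec:prelim}

A \textbf{market} has a finite set $F$ of firms and a finite set $W$ of workers, disjoint from $F$. From each set $S$ of agents on the other side, agent $i$ chooses a subset $C_i(S)\subseteq S$. Every choice function $C=C_i$ is \textbf{path-independent}: for all $S$ and $S'$,
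\begin{equation}\label{eq:pi}
C(S\cup S')=C(C(S)\cup S').
\end{equation}

\begin{definition}
A \textbf{matching} is a subset $\mu$ of $E=F\times W$. The partners of firm $f$ and of worker $w$ are $\mu(f)=\{w:(f,w)\in\mu\}$ and $\mu(w)=\{f:(f,w)\in\mu\}$.
\end{definition}

For $X\subseteq E$, the choices of the two sides are
$$C_F(X)=\{(f,w): w\in C_f(X(f))\},\qquad C_W(X)=\{(f,w): f\in C_w(X(w))\}.$$
Both satisfy \eqref{eq:pi}, because it holds agent by agent. The pairs that are \textbf{desirable} for each side at $X$ are
$$D_F(X)=\{e\in E: e\in C_F(X\cup\{e\})\},\qquad D_W(X)=\{e\in E: e\in C_W(X\cup\{e\})\}.$$

Call $\mu$ \textbf{individually rational} if $C_F(\mu)=C_W(\mu)=\mu$ or, equivalently, if $\mu\subseteq D_F(\mu)\cap D_W(\mu)$. A pair outside $\mu$ \textbf{blocks} $\mu$ if it is desirable for both sides at $\mu$. The \textbf{stable} matchings are the individually rational ones with no blocking pair, and $\St$ is the set of them. Thus,
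\begin{equation}\label{eq:stable}
\mu\in\St\quad\Longleftrightarrow\quad D_F(\mu)\cap D_W(\mu)=\mu.
\end{equation}

\textbf{Blair's orders} are given by $\mu\succeq_F\mu'$ if $C_F(\mu\cup\mu')=\mu$, and $\mu\succeq_W\mu'$ if $C_W(\mu\cup\mu')=\mu$.\footnote{These are partial orders on the individually rational matchings. Reflexivity and antisymmetry are immediate. If $C(\alpha\cup\beta)=\alpha$ and $C(\beta\cup\delta)=\beta$, then \eqref{eq:pi} gives $C(\alpha\cup\delta)=C(\alpha\cup\beta\cup\delta)=C(\alpha\cup\beta)=\alpha$.} We write $\curlyvee_F$ and $\curlywedge_F$ for the \textbf{join} (least upper bound) and the \textbf{meet} (greatest lower bound) in $(\St,\succeq_F)$, and likewise for $W$. Their existence is not assumed; it is part of what we prove.

\section{Re-equilibration of quasi-stable matchings}\label{sec:quasi}

The definitions in this section are those of \citet{bjm}, written for sets of pairs. The first one asks that no worker leave a current job when approached by firms that are willing to hire her.

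\begin{definition}\label{def:quasi}
An individually rational matching $\mu$ is \textbf{worker-quasi-stable} if $\mu\subseteq C_W(\mu\cup Z)$ for every $Z\subseteq D_F(\mu)$. The set of these matchings is $\Q^W$.
\end{definition}

The \textbf{applications} at $X\subseteq E$ are the pairs that workers choose among those desirable for the firms:
$$A(X)=C_W(D_F(X)).$$
In one round of re-equilibration, firms choose among incumbents and applicants.

\begin{definition}\label{def:operator}
The \textbf{re-equilibration operator} is $\T^F[\mu]=C_F(\mu\cup A(\mu))$.\footnote{In the notation of \citet{bjm}, $F_w^\mu$ is the set of partners of $w$ in $D_F(\mu)$, and $B_f^\mu$ is the set of partners of $f$ in $\mu\cup A(\mu)$. So the restriction of $\T^F$ to $\Q^W$ is exactly their Tarski operator.}
\end{definition}

Exchanging the two sides defines the set $\Q^F$ of \textbf{firm-quasi-stable} matchings and the operator $\T^W$. The starting points associated with matchings $\mu$ and $\mu'$ are
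$$\lambda_{\mu,\mu'}=C_F(\mu\cup\mu')\qquad\text{and}\qquad\gamma_{\mu,\mu'}=C_W(\mu\cup\mu').$$
From $\lambda_{\mu,\mu'}$, the process (i) stays quasi-stable, (ii) stops at a stable matching, and (iii) goes no further than it must.

\begin{theorem}\label{thm:path}
Let $\mu,\mu'\in\Q^W$, $\lambda_0=\lambda_{\mu,\mu'}$, and $\lambda_{n+1}=\T^F[\lambda_n]$ for $n\geq 0$. Then:
\begin{itemize}
\item[(i)] $\lambda_n\in\Q^W$ for every $n$.
\item[(ii)] For some $N\leq|F||W|$, matching $\lambda_N$ is stable and $\lambda_n=\lambda_N$ for every $n\geq N$.
\item[(iii)] Under $\succeq_F$, $\lambda_N$ is the least stable matching that lies above both $\mu$ and $\mu'$.
\end{itemize}
\end{theorem}
\begin{proof}
The argument is in Appendix \ref{app:path}.
\end{proof}

\begin{remark}\em
The empty matching is worker-quasi-stable. Taking $\mu=\mu'=\emptyset$ therefore shows that stable matchings exist. \hfill$\triangle$
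\end{remark}

\section{Lattice operations}\label{sec:lattice}

Write $\Fix^F(\nu)$ for the fixed point reached by iterating $\T^F$ from $\nu\in\Q^W$. It exists by Theorem \ref{thm:path} with $\mu=\mu'=\nu$. Define $\Fix^W(\nu)$ for $\nu\in\Q^F$ in the same way. The following is the main result of \citet[Theorem 3]{bjm}.

\begin{theorem}\label{thm:main}
Any two stable matchings $\mu$ and $\mu'$ have a join and a meet in $(\St,\succeq_F)$, namely
\begin{itemize}
\item[(i)] $\mu\curlyvee_F\mu'=\Fix^F(\lambda_{\mu,\mu'})$, and
\item[(ii)] $\mu\curlywedge_F\mu'=\Fix^W(\gamma_{\mu,\mu'})$.
\end{itemize}
\end{theorem}
\begin{proof}
The argument is in Appendix \ref{app:main}.
\end{proof}

Exchanging the two sides gives the operations for the workers' order.

\begin{corollary}
For stable $\mu$ and $\mu'$, we have $\mu\curlyvee_W\mu'=\Fix^W(\gamma_{\mu,\mu'})$ and $\mu\curlywedge_W\mu'=\Fix^F(\lambda_{\mu,\mu'})$.
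\end{corollary}

The proof tracks the pools $X_0=\mu\cup\mu'$ and $X_{n+1}=X_n\cup A(X_n)$. A small market, in the spirit of the one in \citet{li}, shows how they evolve.

\begin{example}
There are five firms and five workers. Each agent chooses the first available set in its list in Table \ref{tab:example}, and chooses nothing if none is available. These choices are path-independent.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l||c|l|}
\hline
$f_1$ & $w_1,\ \{w_2,w_5\},\ w_2,\ w_5$ & $w_1$ & $f_2,\ f_1$\\
$f_2$ & $w_2,\ w_1$ & $w_2$ & $f_1,\ f_2$\\
$f_3$ & $w_3,\ \{w_4,w_5\},\ w_4,\ w_5$ & $w_3$ & $f_4,\ f_3$\\
$f_4$ & $w_4,\ w_3$ & $w_4$ & $f_3,\ f_4$\\
$f_5$ & $w_5$ & $w_5$ & $f_1,\ f_3,\ f_5$\\
\hline
\end{tabular}
\caption{The agents' lists, best set first.}
\label{tab:example}
\end{table}

Abbreviate $(f_i,w_j)$ as $ij$. The matchings
$$\mu=\{11,22,34,35,43\}\qquad\text{and}\qquad\mu'=\{12,15,21,33,44\}$$
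are stable. From $X_0=\mu\cup\mu'$ the firms choose $\lambda_0=\{11,22,33,44\}$, which is blocked by $55$. Here $A(X_0)=\lambda_0\cup\{55\}$, so $X_1=X_0\cup\{55\}$. The next round adds nothing to the pool, and
$$\mu\curlyvee_F\mu'=C_F(X_1)=\{11,22,33,44,55\}.$$
The workers' candidate $\gamma_{\mu,\mu'}=\{12,15,21,34,43\}$ is already stable, so it is the meet.

The rule $X\mapsto X\cup A(X)$ that updates the pool does not preserve inclusion: it sends $\emptyset$ to $\gamma_{\mu,\mu'}$ and $\mu$ to itself. The pools converge simply because they grow. \hfill$\Diamond$
\end{example}

\section{Conclusions}\label{sec:concl}

Recording past applications reduces the computation of the lattice operations to one inclusion. We end with two comments on the scope of the argument.

First, it uses only a finite set $E$ and two path-independent choice functions on it, so it applies unchanged when $E$ is a set of contracts. It also handles any number of stable matchings in one run, by taking their union as the initial pool.

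Second, workers need not apply simultaneously. Suppose that round $n$ processes only a non-empty part $Z_n$ of $A(\lambda_n)\setminus\lambda_n$, so that $\lambda_{n+1}=C_F(\lambda_n\cup Z_n)$ and $X_{n+1}=X_n\cup Z_n$. Since $X_n\cap A(\lambda_n)\subseteq X_n\cap D_F(\lambda_n)=\lambda_n$, the pool grows strictly until $A(X_n)\subseteq X_n$. The rest of the proof is the same, and so is the outcome. \citet{yang} derives the corresponding order-independence of deferred acceptance by comparing it with the isotone operator.

\begin{thebibliography}{99}

\bibitem[Adachi(2000)]{adachi}
\textsc{Adachi, H.} (2000): ``On a characterization of stable matchings,'' \emph{Economics Letters}, 68, 43--49.

\bibitem[Aizerman and Malishevski(1981)]{aizerman}
\textsc{Aizerman, M. and A. Malishevski} (1981): ``General theory of best variants choice: some aspects,'' \emph{IEEE Transactions on Automatic Control}, 26, 1030--1040.

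\bibitem[Blair(1988)]{blair}
\textsc{Blair, C.} (1988): ``The lattice structure of the set of stable matchings with multiple partners,'' \emph{Mathematics of Operations Research}, 13, 619--628.

\bibitem[Blum et~al.(1997)]{blum}
\textsc{Blum, Y., A. E. Roth, and U. G. Rothblum} (1997): ``Vacancy chains and equilibration in senior-level labor markets,'' \emph{Journal of Economic Theory}, 76, 362--411.

\bibitem[Bonifacio et~al.(2022)]{bgjno}
\textsc{Bonifacio, A. G., N. Gui\~naz\'u, N. Juarez, P. Neme, and J. Oviedo} (2022): ``The lattice of worker-quasi-stable matchings,'' \emph{Games and Economic Behavior}, 135, 188--200.

\bibitem[Bonifacio et~al.(2024)]{bjm}
\textsc{Bonifacio, A. G., N. Juarez, and P. B. Manasero} (2024): ``Lattice operations for the stable set in many-to-many markets via re-equilibration dynamics,'' arXiv:2407.21198, revised 2026.

\bibitem[Danilov(2025)]{danilov}
\textsc{Danilov, V. I.} (2025): ``On the existence of stable contract systems,'' arXiv:2505.12721.

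\bibitem[Danilov and Shamkanov(2025)]{ds}
\textsc{Danilov, V. I. and D. S. Shamkanov} (2025): ``A short way to stability,'' arXiv:2511.16104.

\bibitem[Echenique and Oviedo(2004)]{eo}
\textsc{Echenique, F. and J. Oviedo} (2004): ``Core many-to-one matchings by fixed-point methods,'' \emph{Journal of Economic Theory}, 115, 358--376.

\bibitem[Fleiner(2003)]{fleiner}
\textsc{Fleiner, T.} (2003): ``A fixed-point approach to stable matchings and some applications,'' \emph{Mathematics of Operations Research}, 28, 103--126.

\bibitem[Gale and Shapley(1962)]{gs}
\textsc{Gale, D. and L. S. Shapley} (1962): ``College admissions and the stability of marriage,'' \emph{American Mathematical Monthly}, 69, 9--15.

\bibitem[Hatfield and Milgrom(2005)]{hm}
\textsc{Hatfield, J. W. and P. R. Milgrom} (2005): ``Matching with contracts,'' \emph{American Economic Review}, 95, 913--935.

\bibitem[Knuth(1976)]{knuth}
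\textsc{Knuth, D. E.} (1976): \emph{Mariages stables}, Les Presses de l'Universit\'e de Montr\'eal.

\bibitem[Lehmann(2019)]{lehmann}
\textsc{Lehmann, D.} (2019): ``Revealed preferences for matching with contracts,'' arXiv:1908.08823.

\bibitem[Li(2013)]{li}
\textsc{Li, J.} (2013): ``A note on Roth's consensus property of many-to-one matching,'' \emph{Mathematics of Operations Research}, 38, 389--392.

\bibitem[Plott(1973)]{plott}
\textsc{Plott, C. R.} (1973): ``Path independence, rationality, and social choice,'' \emph{Econometrica}, 41, 1075--1091.

\bibitem[Roth(1984)]{roth}
\textsc{Roth, A. E.} (1984): ``Stability and polarization of interests in job matching,'' \emph{Econometrica}, 52, 47--57.

\bibitem[Sotomayor(1996)]{sotomayor}
\textsc{Sotomayor, M.} (1996): ``A non-constructive elementary proof of the existence of stable marriages,'' \emph{Games and Economic Behavior}, 13, 135--137.

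\bibitem[Wu and Roth(2018)]{wuroth}
\textsc{Wu, Q. and A. E. Roth} (2018): ``The lattice of envy-free matchings,'' \emph{Games and Economic Behavior}, 109, 201--211.

\bibitem[Yang(2026)]{yang}
\textsc{Yang, Y.-Y.} (2026): ``Reachable stability lattices after population shocks,'' arXiv:2305.17948, revised version.

\end{thebibliography}

\appendix

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:path}}\label{app:path}

We begin with three elementary facts about a single choice function.

\begin{lemma}\label{lem:D} (Facts about desirable pairs)
Let $(C,D)$ be $(C_F,D_F)$ or $(C_W,D_W)$, and let $X,Y,\nu\subseteq E$.
\begin{itemize}
\item[(i)] $C(X)=X\cap D(X)$ and $D(C(X))=D(X)$.
\item[(ii)] If $X\subseteq Y$, then $D(Y)\subseteq D(X)$.
\item[(iii)] $C(X)=\nu$ if and only if $X\cap D(\nu)=\nu$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The first equality is the definition of $D$ applied to the elements of $X$. The second holds because $C(C(X)\cup\{e\})=C(X\cup\{e\})$.

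\smallskip\noindent
(ii) By \eqref{eq:pi}, $C(Y\cup\{e\})=C\big(C(X\cup\{e\})\cup(Y\setminus\{e\})\big)$. The right side can contain $e$ only if $e\in C(X\cup\{e\})$.

\smallskip\noindent
(iii) The ``only if'' part follows from (i). Conversely, let $X\cap D(\nu)=\nu$. Then $\nu\subseteq X$, so $D(X)\subseteq D(\nu)$ and $C(X)=X\cap D(X)\subseteq\nu$. This in turn gives $D(\nu)\subseteq D(C(X))=D(X)$. Hence $D(\nu)=D(X)$, and $\nu=X\cap D(X)=C(X)$.
\end{proof}

These facts let us restate stability and quasi-stability in terms of applications.

\begin{lemma}\label{lem:A} (Facts about applications) For every matching $\nu$:
\begin{itemize}
\item[(i)] $\nu\in\St$ if and only if $\nu=A(\nu)$.
\item[(ii)] $\nu\in\Q^W$ if and only if $\nu\subseteq A(\nu)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Apply Lemma \ref{lem:D} (iii) to \eqref{eq:stable}, with $C=C_W$ and $X=D_F(\nu)$.

\smallskip\noindent
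(ii) If $\nu\in\Q^W$, then $\nu\subseteq D_F(\nu)$, and $Z=D_F(\nu)$ in Definition \ref{def:quasi} gives $\nu\subseteq A(\nu)$. Conversely, let $\nu\subseteq A(\nu)=D_F(\nu)\cap D_W(D_F(\nu))$. Then $C_F(\nu)=\nu$. For $Z\subseteq D_F(\nu)$, Lemma \ref{lem:D} (ii) gives $\nu\subseteq D_W(\nu\cup Z)$, and so $\nu\subseteq C_W(\nu\cup Z)$. The case $Z=\emptyset$ gives $C_W(\nu)=\nu$.
\end{proof}

\begin{remark}\em
Parts (i) and (ii) of Lemma \ref{lem:D} are Lemmas 1 and 2 of \citet{danilov}, and part (iii) is a variant of Lemma 1 of \citet{ds}. Lemma \ref{lem:A} (i) is Proposition 1 in both \citet{danilov} and \citet{yang}, who take the inclusion in Lemma \ref{lem:A} (ii) as a definition. \hfill$\triangle$
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:path}]
Define the pools
$$X_0=\mu\cup\mu',\qquad X_{n+1}=X_n\cup A(X_n).$$
Then $\lambda_n=C_F(X_n)$ for every $n$. Indeed, this holds for $n=0$. If it holds for $n$, then $A(\lambda_n)=A(X_n)$ by Lemma \ref{lem:D} (i), and $\lambda_{n+1}=C_F(C_F(X_n)\cup A(X_n))=C_F(X_{n+1})$ by \eqref{eq:pi}. The pools increase, so $A(X_N)\subseteq X_N$ for some $N\leq|E|$, and both sequences are constant from $N$ on.

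\medskip\noindent
\textbf{Claim: if $\boldsymbol{X_n\subseteq Y}$ and $\boldsymbol{C_F(Y)=\nu}$, then $\boldsymbol{X_{n+1}\cap D_F(\nu)\subseteq A(\nu)}$.}
Let $e\in X_{n+1}\cap D_F(\nu)$. Since $\mu\subseteq A(\mu)$ and $\mu'\subseteq A(\mu')$, we have $e\in A(H)$ for some $H\in\{\mu,\mu',X_0,\dots,X_n\}$. As $H\subseteq Y$, Lemma \ref{lem:D} gives $D_F(\nu)=D_F(Y)\subseteq D_F(H)$, and hence $e\in D_W(D_F(H))\subseteq D_W(D_F(\nu))$. Together with $e\in D_F(\nu)$, this says that $e\in A(\nu)$, as claimed.

\medskip\noindent
(i) and (ii). The Claim with $Y=X_n$ gives
$$\lambda_n=X_n\cap D_F(\lambda_n)\subseteq A(\lambda_n).$$
For $n=N$ this is an equality, because $A(\lambda_N)=A(X_N)$ is contained in both $X_N$ and $D_F(\lambda_N)$. By Lemma \ref{lem:A}, every $\lambda_n$ is worker-quasi-stable and $\lambda_N$ is stable.

\medskip\noindent
(iii) By \eqref{eq:pi}, $C_F(\lambda_n\cup\mu)=C_F(X_n\cup\mu)=\lambda_n$. So $\lambda_n\succeq_F\mu$ and, likewise, $\lambda_n\succeq_F\mu'$.

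Now let $\nu$ be a stable matching above $\mu$ and $\mu'$. Then $C_F(\nu\cup X_0)=C_F(C_F(\nu\cup\mu)\cup\mu')=\nu$. If $C_F(\nu\cup X_n)=\nu$, the Claim with $Y=\nu\cup X_n$ gives
$$X_{n+1}\cap D_F(\nu)\subseteq A(\nu)=\nu.$$
As $\nu\subseteq D_F(\nu)$, we get $(\nu\cup X_{n+1})\cap D_F(\nu)=\nu$, so $C_F(\nu\cup X_{n+1})=\nu$ by Lemma \ref{lem:D} (iii). By induction and \eqref{eq:pi}, $C_F(\nu\cup\lambda_N)=C_F(\nu\cup X_N)=\nu$. That is, $\nu\succeq_F\lambda_N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

By Lemma \ref{lem:A}, $\St\subseteq\Q^W$, so (i) is a case of Theorem \ref{thm:path}. Exchanging the sides gives $\mu\curlyvee_W\mu'=\Fix^W(\gamma_{\mu,\mu'})$. For (ii), it remains to check the duality found by \citet{blair}: the orders $\succeq_F$ and $\succeq_W$ are opposite on $\St$.

Let $\nu,\nu'\in\St$ and $\nu'\succeq_F\nu$. By Lemma \ref{lem:D}, $\nu'=C_F(\nu\cup\nu')\subseteq D_F(\nu)$. Then \eqref{eq:stable} gives $(\nu\cup\nu')\cap D_W(\nu)=\nu$, which by Lemma \ref{lem:D} (iii) means $\nu\succeq_W\nu'$. The converse is symmetric. \hfill$\square$

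\begin{remark}\em
Theorems 1 and 2 of \citet{bjm} were not used, but they can be read off afterwards. By Theorem \ref{thm:path} (i) and the case $n=0$ in the proof of its part (iii), which does not require $\nu$ to be stable, $\lambda_{\mu,\mu'}$ is the join of $\mu$ and $\mu'$ in $\Q^W$. Being finite with least element $\emptyset$, $\Q^W$ is thus a lattice. The case $\mu'=\mu$ shows that $\T^F[\mu]\in\Q^W$, that $\T^F[\mu]\succeq_F\mu$, and that fixed points in $\Q^W$ are stable. Stable matchings are fixed by Lemma \ref{lem:A} (i).

For isotonicity, let $\nu\succeq_F\mu$ in $\Q^W$ and put $\tau=\T^F[\nu]=C_F(A(\nu))$. The Claim with $\mu'=\mu$, $n=0$, and $Y=\nu\cup\mu$ gives $A(\mu)\cap D_F(\nu)\subseteq A(\nu)$. Since $D_F(\tau)=D_F(A(\nu))\subseteq D_F(\nu)$, we get $(A(\nu)\cup A(\mu))\cap D_F(\tau)=\tau$. By Lemma \ref{lem:D} (iii) and \eqref{eq:pi}, $\T^F[\nu]\succeq_F\T^F[\mu]$. \hfill$\triangle$
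\end{remark}

\end{document}
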